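\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\gt}{\mathfrak}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ind}{{\rm ind\,}}
\newcommand{\Lie}{{\rm Lie\,}}
\newcommand{\Ann}{{\rm Ann}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Lie groups without integrable metrics]
{Nilpotent Lie groups \\ without integrable left-invariant metrics}
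\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a real Lie group and $\gt q$ its Lie algebra. The geodesic flow of a left-invariant Riemannian metric on $Q$ reduces to a Hamiltonian system on $\gt q^*$, the Euler equation. We exhibit nilpotent groups for which this system is non-integrable for every choice of the metric. The integrals are allowed to be arbitrary $C^2$-functions on individual coadjoint orbits, independent almost everywhere. Our examples are the semi-direct products known as jet groups. Some of them are $3$-step nilpotent, and no smaller step is possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a connected real Lie group with Lie algebra $\gt q$. A left-invariant Riemannian metric on $Q$ is given by a positive definite quadratic form $H$ on $\gt q^*$. Its geodesic flow reduces to the {\it Euler equation} $\dot F=\{H,F\}$, where $\{\,\,,\,\}$ is the Lie--Poisson bracket. We say that the metric is {\it integrable} if this equation is Liouville integrable on almost every coadjoint orbit. The integrals have to be of class $C^2$ and, as in \cite[Section~1]{BMMT}, independent almost everywhere. Nothing is assumed about their dependence on the orbit.

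On a compact group, large families of integrable metrics were constructed by A.S.\,Mishchenko and A.T.\,Fomenko \cite{MF}, see also the survey \cite{BJ}. They conjectured, and S.T.\,Sadetov proved \cite{Sa}, that a complete Poisson-commutative set of polynomials exists on $\gt q^*$ for every $\gt q$. Such a set need not contain a positive definite quadratic form. This leaves the Riemannian version of their problem: {\it does every Lie group carry an integrable left-invariant metric?} The answer is positive in dimension $3$ \cite{BB}, for $2$-step nilpotent groups, and for certain nilpotent groups of arbitrary step \cite{Bu1}.

In the opposite direction, a non-integrable sub-Riemannian metric on the group of unitriangular $4{\times}4$-matrices was found by R.\,Montgomery, M.\,Shapiro, and A.\,Stolin \cite{MSS}. Chaotic Riemannian metrics on nilpotent groups are due to L.\,Butler \cite{Bu3} and to L.\,Butler and V.\,Gelfreich \cite{BG}. Further sub-Riemannian examples appear in \cite{LS,Br}. These results deal with particular metrics or families of metrics. Also, they rule out only analytic or meromorphic integrals, since a chaotic subsystem is compatible with smooth integrability \cite{BT}. The non-integrable flows on $2$-step nilmanifolds from \cite{Bu2} are of a different nature, as their Euler equations are integrable. As far as we know, no group without an integrable metric has appeared in the literature.

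We answer the question in the negative. Consider the jet group $Q=J^k(\R^m,\R^n)$ with $m,n\ge 1$, which is nilpotent of step $k{+}1$. Then
\begin{itemize}
\item if $k\le 1$ or $m=1$, every left-invariant metric on $Q$ is integrable;
\item if $k\ge 2$ and $n\ge m\ge 2$, no left-invariant metric on $Q$ is integrable;
\item if $k\ge 3$ and $m\ge 2$, no left-invariant metric on $Q$ is integrable.
\end{itemize}
The last two statements are Theorems~\ref{th-2} and~\ref{th-3}. They apply, for instance, to the $3$-step group $J^2(\R^2,\R^2)$ of dimension $14$ and to the $4$-step group $J^3(\R^2,\R)$ of dimension $12$. The case $k=2$, $n<m$ is not settled here.

The coadjoint orbits of $Q$ are labelled by polynomial maps $\R^m\to\R^n$. After a rescaling, the Euler equations on these orbits form an analytic family that passes, whatever the metric, through a system of uncoupled anharmonic oscillators. To such a family we apply a criterion for smooth non-integrability, which is proved in Section~\ref{sec-3}. It combines Poincar\'e's obstruction \cite{Poi}, the KAM theorem, and an analytic continuation of periodic tori. The idea of this continuation belongs to M.-C.\,Arnaud, J.E.\,Massetti, and A.\,Sorrentino \cite{AMS}.

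\section{Coadjoint orbits and Euler equations}\label{sec-2}

Let $K$ be a smooth function on a symplectic manifold of dimension $2d$. A {\it commuting family} for $K$ is a set of $C^2$-functions that Poisson-commute with $K$ and with one another. It is {\it complete at a point} if the differentials of its members at this point span a subspace of dimension $d$. We call $K$ {\it integrable} if it has a commuting family that is complete at almost every point. These notions do not change if a constant is added to $K$, or if $K$ or the symplectic form is multiplied by a non-zero constant.

A positive definite quadratic form $H$ on $\gt q^*$, or the corresponding metric, is {\it integrable} if the restriction of $H$ to the orbit $Q\gamma$ is integrable for almost all $\gamma\in\gt q^*$. This is implied by the usual requirement, in which the integrals are defined on the whole of $\gt q^*$. Recall that $\ind\gt q$ is the minimal codimension of a coadjoint orbit.

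\begin{lm}\label{global}
Suppose that there are $(\dim\gt q+\ind\gt q)/2$ functions of class $C^2$ on $\gt q^*$ that Poisson-commute with $H$ and with one another, and whose differentials are linearly independent almost everywhere. Then $H$ is integrable.
\end{lm}
\begin{proof}
Outside of a null set $X\subset\gt q^*$, the differentials are independent and the orbits have codimension $\ind\gt q$. For $\gamma\notin X$, the restrictions of the differentials to $T_\gamma(Q\gamma)$ span an isotropic subspace of dimension at least $(\dim\gt q-\ind\gt q)/2$. Hence the restricted family is complete at $\gamma$. The set of pairs $(g,\gamma)$ with $g\gamma\in X$ is null in $Q{\times}\gt q^*$. By Fubini's theorem, $X\cap Q\gamma$ is null in $Q\gamma$ for almost all $\gamma$.
\end{proof}

Let $\cP$ be the space of polynomial maps $P=(P_1,\ldots,P_n)\!:\R^m\to\R^n$ of degree at most $k$, and set $V=\cP^*$. The functionals $Y_{\alpha,l}(P)=\partial^\alpha P_l(0)$ with $|\alpha|\le k$ and $1\le l\le n$ form a basis of $V$. Let $\gt g=\R^m$ be the Abelian Lie algebra with a basis $X_1,\ldots,X_m$. From now on
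\begin{equation}\label{jet}
\gt q=\gt g{\ltimes}V, \qquad [X_i,Y_{\alpha,l}]=Y_{\alpha+e_i,l}, \qquad [V,V]=0,
\end{equation}
where $e_i$ is the $i$-th standard basis vector and $Y_{\alpha,l}=0$ for $|\alpha|>k$. The simply connected group $Q$ with $\Lie Q=\gt q$ is the {\it jet group} $J^k(\R^m,\R^n)$, see \cite{Wa}. We write the points of $\gt q^*=\R^m{\oplus}\cP$ as pairs $(p,P)$.

Call $P\in\cP$ {\it regular} if $\partial_1P,\ldots,\partial_mP$ are linearly independent, i.e., if the stabiliser $\gt g_P$ is zero. This is an open condition. The following description of the orbits is standard, cf. \cite{Br}.

\begin{lm}\label{orbit}
Equip $\R^{2m}$ with the canonical bracket, $\{p_i,x_l\}=\delta_{il}$. If $P$ is regular, then
$$
\varphi_P\!:\R^{2m}\to\gt q^*, \qquad \varphi_P(x,p)=(p,P(x+\cdot)),
$$
is a symplectomorphism onto a coadjoint orbit $\cO_P$.
\end{lm}
\begin{proof}
The subgroup $\exp(\gt g)$ fixes $p$ and translates the argument of $P$. The subgroup $\exp(V)$ fixes $P$ and moves $p$ through $p+\Ann(\gt g_P)=\R^m$, see e.g. \cite[Section~2]{Ya}. Thus the image of $\varphi_P$ is an orbit. A polynomial that is invariant under the translation by $x\ne0$ is constant in the direction of $x$. Therefore the regularity of $P$ makes $\varphi_P$ an injective immersion. The pull-backs of $X_i$ and $Y_{\alpha,l}$ are $p_i$ and $\partial^\alpha P_l(x)$, and these functions satisfy the relations of $\gt q$.
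\end{proof}

The constant maps form a subspace $\R^n\subset\cP$, and $\R^m{\oplus}\R^n$ is the annihilator of $[\gt q,\gt q]$ in $\gt q^*$. We need to normalise $H$ on this subspace only.

\begin{lm}\label{normal}
Let $H$ be a positive definite quadratic form on $\gt q^*$. After applying an automorphism of $\gt q$, we have
\begin{equation}\label{nf}
H(p,y)=\frac12\sum_{i=1}^m(p_i+a_iy_i)^2+\frac12\sum_{l=1}^n y_l^2 \ \ \text{ for } p\in\R^m,\ y\in\R^n,
\end{equation}
where $a_i\in\R$ and $y_i$ is understood as zero for $i>n$.
\end{lm}
\begin{proof}
The group $\GL_m{\times}\GL_n$ acts on $\gt q$ by automorphisms, through linear changes of coordinates in the source and the target of $P$. The induced action on $\R^m{\oplus}\R^n$ realises all linear changes of $p$ and of $y$. Completing the square, we obtain $H(p,y)=\frac12|p+Ay|^2+\frac12|y|^2$ with an $m{\times}n$-matrix $A$. By the singular value decomposition, orthogonal changes of $p$ and $y$ make $A$ diagonal.
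\end{proof}

\section{Periodic tori in analytic families}\label{sec-3}

Set $\T^m=\R^m/\Z^m$. Let $B_s\subset\R^m$ be the open ball of radius $s$ centred at a point $I_0$, and let $\Sigma$ be an open ball centred at $0$ in a Euclidean space. Consider Hamiltonians $K_\sigma(\theta,I)$ that are real analytic in $(\sigma,\theta,I)$ on a neighbourhood of the closure of $\Sigma{\times}\T^m{\times}B_{3r}$. The equations of motion are $\dot\theta=K_I$, $\dot I=-K_\theta$. Up to Theorem~\ref{crit}, we assume that $K_0=h(I)$ does not depend on $\theta$ and that
\begin{equation}\label{convex}
\langle K_{II}w,w\rangle\ge\mu|w|^2 \ \ \text{ for all } w\in\R^m
\end{equation}
holds everywhere with a constant $\mu>0$. Then $\nabla h$ maps $B_r$ diffeomorphically onto an open set $\Omega$. Let $I_\omega\in B_r$ be the preimage of $\omega\in\Omega$.

An {\it invariant graph} of $K_\sigma$ is a torus $\{I=\eta(\theta)\}$, where $\eta\!:\T^m\to B_{3r}$ is a $C^1$-map such that
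\begin{equation}\label{HJ}
\text{the matrix } D\eta \text{ is symmetric} \quad\text{and}\quad K_\sigma(\theta,\eta(\theta)) \text{ is constant.}
\end{equation}
The first condition says that the torus is Lagrangian, so that $\eta=c+\nabla u$ with $c\in\R^m$ and $u\!:\T^m\to\R$. Given the first condition, the second one is equivalent to invariance under the flow. We say that an invariant graph {\it has frequency} $\omega$ if it is the support of an invariant probability measure $\nu$ with $\int K_I\,d\nu=\omega$.

The next two lemmas are known in the theory of convex Hamiltonians and twist maps, cf. \cite{He,Ma}. We include the proofs, since the estimates are needed uniformly and on a bounded domain.

\begin{lm}\label{est}
There is a constant $C$ such that for each $\sigma\in\Sigma$ and each invariant graph $\{I=\eta(\theta)\}$ of $K_\sigma$ the following holds:
\begin{itemize}
\item[({\sf i})] $\|D\eta\|\le C|\sigma|^{1/2}$;
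\item[({\sf ii})] if $(\xi,\zeta)=(\delta\theta,\delta I)$ solves the linearised equations along a trajectory in the graph and $\xi(0)=0$, then $|\xi(T)|\ge\mu Te^{-3CT}|\zeta(0)|$ for all $T>0$.
\end{itemize}
\end{lm}
\begin{proof}
Put $N=\partial K_I/\partial\theta$. The linearised equations read
$$
\dot\xi=N\xi+K_{II}\zeta, \qquad \dot\zeta=-K_{\theta\theta}\xi-N^{\sf t}\zeta .
$$
Along a trajectory in the graph, set $S(t)=D\eta(\theta(t))$. The linearised flow carries the tangent planes $\{\zeta=S(t)\xi\}$ into one another. Hence $S$ is smooth in $t$ and
\begin{equation}\label{ric}
\dot S+SK_{II}S+SN+N^{\sf t}S+K_{\theta\theta}=0 .
\end{equation}
Choose a point $\theta(0)$ and a unit vector $e$ that maximise $|\langle D\eta(\theta)e,e\rangle|$. Then $S(0)e=\lambda e$ with $|\lambda|=\max\|D\eta\|$, and $\langle\dot S(0)e,e\rangle=0$. Eq.~\eqref{ric} gives
$$
\mu\lambda^2\le 2|\lambda|\,\|N\|+\|K_{\theta\theta}\| .
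$$
Both $N$ and $K_{\theta\theta}$ are $O(|\sigma|)$, and ({\sf i}) follows.

For ({\sf ii}), set $w=\zeta-S\xi$ and $M=N+K_{II}S$. Enlarging $C$, we may assume that $\|M\|\le C$. By Eq.~\eqref{ric},
$$
\dot\xi=M\xi+K_{II}w, \qquad \dot w=-M^{\sf t}w, \qquad \frac{d}{dt}\langle w,\xi\rangle=\langle K_{II}w,w\rangle .
$$
Since $w(0)=\zeta(0)$, we have $e^{-CT}|\zeta(0)|\le|w(t)|\le e^{CT}|\zeta(0)|$ on $[0,T]$. Therefore
$$
e^{CT}|\zeta(0)|\,|\xi(T)|\ge\langle w(T),\xi(T)\rangle\ge\mu Te^{-2CT}|\zeta(0)|^2. \qedhere
$$
\end{proof}

Suppose that an invariant graph has frequency $\omega\in\Omega$. By Lemma~\ref{est}({\sf i}), $\nabla h(\eta(\theta))=\omega+O(|\sigma|^{1/2})$ for every $\theta$. In view of \eqref{convex}, $\eta(\theta)=I_\omega+O(|\sigma|^{1/2})$, with a constant that does not depend on $\omega$. We shrink $\Sigma$ once and for all so that
\begin{equation}\label{inside}
\text{each invariant graph with a frequency in } \Omega \text{ lies in } \T^m{\times}B_{2r}.
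\end{equation}

\begin{lm}\label{unique}
Two invariant graphs of $K_\sigma$ with the same frequency coincide.
\end{lm}
\begin{proof}
Let $\eta_i=c_i+\nabla u_i$ with $i=1,2$ define the graphs, let $E_i$ be the values of $K_\sigma$ on them, and let $\nu_i$ be invariant measures of full support with mean velocity $\omega$. By \eqref{convex},
$$
E_2-E_1\ge\langle K_I(\theta,\eta_1),\eta_2-\eta_1\rangle+\frac{\mu}{2}|\eta_2-\eta_1|^2 .
$$
The term $\langle K_I(\theta,\eta_1),\nabla(u_2-u_1)\rangle$ is the derivative of $u_2-u_1$ along the flow on the first graph, so its $\nu_1$-integral is zero. Thus
$$
E_2-E_1\ge\langle\omega,c_2-c_1\rangle+\frac{\mu}{2}\int|\eta_2-\eta_1|^2d\nu_1 .
$$
Adding the same inequality with the indices interchanged, we see that the integral vanishes. Since $\nu_1$ has full support, $\eta_1=\eta_2$.
\end{proof}

Take $\omega\in\Omega\cap\QQ^m$ and let $T$ be the least positive integer with $T\omega\in\Z^m$. An invariant graph is {\it $\omega$-periodic} if each of its trajectories, lifted to $\R^m{\times}B_{3r}$, satisfies $\theta(T)=\theta(0)+T\omega$. Such a graph has frequency $\omega$, as one sees by averaging the measure $d\theta$ along the flow over $[0,T]$. Set
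$$
Z_\omega=\{\sigma\in\Sigma\mid K_\sigma \text{ has an $\omega$-periodic invariant graph}\}.
$$
Note that $0\in Z_\omega$, the graph being $\{I=I_\omega\}$.

\begin{lm}[cf. {\cite[Theorem~1]{AMS}, \cite{FS}}]\label{dich}
Either $Z_\omega$ has measure zero or $Z_\omega=\Sigma$. In the second case, the $\omega$-periodic graph is given by a map $\eta(\sigma,\theta)$ that is analytic in both arguments.
\end{lm}
\begin{proof}
Put $G(\sigma,\theta,I)=\theta(T)-\theta-T\omega$, where $\theta(t)$ belongs to the lifted trajectory of $K_\sigma$ starting at $(\theta,I)$. This map is analytic on the open subset of $\Sigma{\times}\T^m{\times}B_{3r}$ where the trajectory exists up to time $T$.

Suppose that $\sigma_\ell\in Z_\omega$ converge to $\sigma_*\in\Sigma$, and let $\eta_\ell$ define the corresponding graphs. By Lemma~\ref{est}({\sf i}), a subsequence of $(\eta_\ell)$ converges uniformly to a continuous map $\eta_*$. By \eqref{inside}, the graph of $\eta_*$ lies in $\T^m{\times}\overline{B}_{2r}$. It is invariant under the flow of $K_{\sigma_*}$, and $G(\sigma_*,\theta,\eta_*(\theta))=0$. The bound of Lemma~\ref{est}({\sf ii}) passes to the limit and shows that $\partial G/\partial I$ is invertible along this graph.

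We apply the implicit function theorem and use the compactness of $\T^m$. There are $\varepsilon>0$, a ball $\Sigma'\subset\Sigma$ centred at $\sigma_*$, and an analytic map $\eta\!:\Sigma'{\times}\T^m\to B_{3r}$ such that $I=\eta(\sigma,\theta)$ is the only solution of $G(\sigma,\theta,I)=0$ with $|I-\eta_*(\theta)|<\varepsilon$. Let $Z'\subset\Sigma'$ consist of all $\sigma$ for which $\eta(\sigma,\cdot)$ satisfies \eqref{HJ}. Then $Z'\subset Z_\omega$, and $Z'$ is the common zero set of a collection of analytic functions on $\Sigma'$. For large $\ell$ in our subsequence, $\eta_\ell=\eta(\sigma_\ell,\cdot)$ and hence $\sigma_\ell\in Z'$. It follows that $\sigma_*\in Z'$. Thus $Z_\omega$ is closed in $\Sigma$, and $\eta_*$ defines an $\omega$-periodic graph of $K_{\sigma_*}$.

By Lemma~\ref{unique}, the limit $\eta_*$ depends neither on the sequence nor on the subsequence. Therefore the $\omega$-periodic graph of any $\sigma\in Z_\omega$ sufficiently close to $\sigma_*$ lies within $\varepsilon$ of $\eta_*$. After shrinking $\Sigma'$, we get $Z_\omega\cap\Sigma'=Z'$.

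We have shown that each point of $Z_\omega$ is the centre of a ball that either lies in $Z_\omega$ or meets it in a null set. In particular, the interior of $Z_\omega$ is closed in $\Sigma$. If this interior is non-empty, then $Z_\omega=\Sigma$. Otherwise $Z_\omega$ is null.
\end{proof}

The function $h$ is non-degenerate, and $K_\sigma$ tends to $h$ uniformly on a fixed complex neighbourhood of the phase space as $\sigma\to0$. Hence the classical KAM theorem applies. We use it in the following form.

\begin{thm}[see \cite{Po}]\label{kam}
For all sufficiently small $\sigma$, there is a set of positive measure in $\T^m{\times}B_{3r}$ that is a union of analytic invariant graphs of $K_\sigma$ with frequencies in $\Omega$, and the flow on each of these graphs is conjugate to a linear flow with dense trajectories.
\end{thm}

For a function $f(\theta,I)$, let $\hat f_j(I)$ with $j\in\Z^m$ be its Fourier coefficients in $\theta$.

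\begin{thm}\label{crit}
Let $K_\sigma(\theta,I)$ be real analytic near $\{0\}{\times}\T^m{\times}\{I_0\}$, and let $f$ be a directional derivative of $K_\sigma$ with respect to $\sigma$ at $\sigma=0$. Suppose that
\begin{itemize}
\item[({\sf i})] $K_0=h(I)$ and the Hessian of $h$ at $I_0$ is positive or negative definite;
\item[({\sf ii})] for each $I$ near $I_0$ with $\nabla h(I)\in\QQ^m$, there is a non-zero $j\in\Z^m$ such that $\langle j,\nabla h(I)\rangle=0$ and $\hat f_j(I)\ne0$.
\end{itemize}
Then $K_\sigma$ is not integrable for almost all sufficiently small $\sigma$.
\end{thm}
\begin{proof}
Replacing $K_\sigma$ by $-K_\sigma$ if necessary and taking $r$ and $\Sigma$ small, we may assume that \eqref{convex}, \eqref{inside}, and the conclusion of Theorem~\ref{kam} hold on $\Sigma$, and that ({\sf ii}) holds on $B_r$.

Take $\omega\in\Omega\cap\QQ^m$ and assume that $Z_\omega=\Sigma$. Then $K_\sigma(\theta,\eta(\sigma,\theta))=E(\sigma)$, where $\eta(\sigma,\theta)=c(\sigma)+\nabla_\theta u(\sigma,\theta)$ is analytic and $\eta(0,\theta)=I_\omega$. Differentiating at $\sigma=0$ in the direction that defines $f$, we obtain
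$$
f(\theta,I_\omega)+\langle\omega,c'+\nabla_\theta u'\rangle=E'.
$$
Hence $\hat f_j(I_\omega)=0$ for all non-zero $j$ orthogonal to $\omega$, contrary to ({\sf ii}). By Lemma~\ref{dich}, each $Z_\omega$ is null. Fix $\sigma\in\Sigma$ outside of the countable union of the sets $Z_\omega$.

Let $\cL$ be one of the graphs provided by Theorem~\ref{kam}. It suffices to show that no commuting family is complete at a point of $\cL$. Assume that members $F_1,\ldots,F_m$ of such a family have independent differentials at some point of $\cL$. The set where these differentials are dependent is closed and invariant, and every trajectory in $\cL$ is dense in $\cL$. Therefore the differentials are independent on the whole of $\cL$. Also $F=(F_1,\ldots,F_m)$ is constant on $\cL$, say zero.

The kernel of $dF$ along $\cL$ is $T\cL$, so $\partial F/\partial I$ is invertible there. For small $b\in\R^m$, the level set $\{F=b\}$ meets a neighbourhood of $\cL$ in a graph $\cL_b$ that depends continuously on $b$. It is Lagrangian and invariant. The Hamiltonian vector fields of $F_1,\ldots,F_m$ are of class $C^1$. They commute with one another and with the field of $K_\sigma$, and they define a transitive action of $\R^m$ on $\cL_b$. As in the Liouville theorem, the flow of $K_\sigma$ on $\cL_b$ is conjugate to a linear one. In other words, its lifted trajectories are
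\begin{equation}\label{lin}
\theta(t)=\psi_b(\vartheta+t\omega(b)), \qquad \vartheta\in\R^m,
\end{equation}
where $\omega(b)\in\R^m$ and $\psi_b$ is a homeomorphism of $\R^m$ commuting with the integer translations.

Every invariant probability measure on $\cL_b$ has mean velocity $\omega(b)$, and one of them has full support. Thus $\cL_b$ has frequency $\omega(b)$. Taking weak limits of invariant measures, we see that $b\mapsto\omega(b)$ is continuous. This map is injective by Lemma~\ref{unique}, and hence open by the invariance of domain. Since $\omega(0)\in\Omega$, there is $b$ with $\omega(b)\in\Omega\cap\QQ^m$. By Eq.~\eqref{lin}, $\cL_b$ is then $\omega(b)$-periodic. This contradicts the choice of $\sigma$.
\end{proof}

\section{Left-invariant metrics on jet groups}\label{sec-4}

We return to the Lie algebra \eqref{jet}. Let $H$ be an arbitrary positive definite quadratic form on $\gt q^*$.

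\begin{ex}\label{easy}
Suppose that $k\le1$. Then $[\gt q,\gt q]$ is central, and each coadjoint orbit is an affine subspace with a constant symplectic form. Taking the minimum point of $H$ on the orbit as the origin, we can write $H$ as a constant plus a positive definite quadratic form. In suitable linear symplectic coordinates, this form is a sum of harmonic oscillators. Hence $H$ is integrable. The same argument works for every $2$-step nilpotent Lie algebra.

If $m=1$, then the orbits have dimension at most $2$. A two-dimensional orbit contains a line, so $H$ is a non-constant analytic function on it. Again $H$ is integrable.
\end{ex}

From here on $m\ge2$ and $k\ge2$. Automorphisms of $\gt q$ preserve integrability, and we assume that $H$ has the form \eqref{nf}. For $W\in\cP$, $z\in\R^m$, and $\kappa\in\R$, define $W_{z,\kappa}\in\cP$ by
$$
W_{z,\kappa}(x)=W(z+\kappa x).
$$
It depends polynomially on $(W,z,\kappa)$, and $W_{z,0}$ is the constant map $W(z)$. Condition ({\sf ii}) of Theorem~\ref{crit} will follow from a classical property of elliptic functions.

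\begin{lm}\label{fourier}
Let $R$ be a real cubic polynomial with three distinct real roots, and let $y(t)$ be a non-constant periodic real analytic solution of $\dot y^2=R(y)$ with the least period $T$. Then $\int_0^Ty(t)e^{-2\pi ijt/T}dt\ne0$ for each non-zero integer $j$.
\end{lm}
\begin{proof}
We have $y(t)=c_1\wp(t-t_0)+c_2$ with $c_1\ne0$, where $\wp$ is a Weierstrass function. Since the roots are real, its lattice is rectangular, of the form $T\Z+i\tau\Z$ with $\tau>0$. There are no poles of $y$ on $\R$. Hence there is a period rectangle with the lower side in $\R$ that has no poles on the boundary and exactly one pole inside. We may take this pole as $t_0$. The principal part of $y$ there is $c_1(t-t_0)^{-2}$. Integrating $y(t)e^{-2\pi ijt/T}$ over the boundary of the rectangle, we get
$$
\big(1-e^{2\pi j\tau/T}\big)\int_0^Ty(t)e^{-2\pi ijt/T}dt=\frac{4\pi^2jc_1}{T}\,e^{-2\pi ijt_0/T}\ne0. \qedhere
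$$
\end{proof}

\subsection{The case $n\ge m$}
Here the components of $P$ are numerous enough to produce one quartic oscillator for each coordinate.

\begin{thm}\label{th-2}
Suppose that $k\ge2$ and $n\ge m\ge2$. For each positive definite $H$, there is a non-empty open set $\cU\subset\cP$ of regular elements such that the restriction of $H$ to $\cO_P$ is not integrable for almost all $P\in\cU$. In particular, $J^k(\R^m,\R^n)$ has no integrable left-invariant metric.
\end{thm}
\begin{proof}
Set $W^0(z)=(z_1^2,\ldots,z_m^2,0,\ldots,0)$. This is a regular element of $\cP$. For $W$ near $W^0$ and $\kappa\ne0$, the map $P(x)=W(\kappa x)$ is regular as well. We parametrise $\cO_P$ as in Lemma~\ref{orbit} and pass to the coordinates
$$
z=\kappa x, \qquad v_i=p_i+a_iz_i^2 .
$$
They are canonical up to a constant factor, since $\sum dv_i\wedge dz_i=\kappa\sum dp_i\wedge dx_i$. The restriction of $H$ to $\cO_P$ becomes
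$$
K_\sigma(z,v)=H\big((v_i-a_iz_i^2)_{i=1}^m,\,W_{z,\kappa}\big), \ \text{ where } \sigma=(\kappa,W-W^0)\in\R{\oplus}\cP .
$$
The right hand side is a polynomial in $(\sigma,z,v)$, and we use it to define $K_\sigma$ for $\kappa=0$, too. Let $f$ be the derivative of $K_\sigma$ at $\sigma=0$ in the direction $(0,z_1^2e_2)$. By Eq.~\eqref{nf},
$$
K_0=\frac12\sum_{i=1}^m(v_i^2+z_i^4), \qquad f=z_1^2\,(z_2^2+a_2v_2).
$$

Let $(\theta_i,I_i)$ be analytic action-angle coordinates of the $i$-th oscillator on the punctured $(z_i,v_i)$-plane. By homogeneity, $K_0=h(I)=c\sum I_i^{4/3}$ with $c>0$. Take $I_0=(1,\ldots,1)$. The Hessian of $h$ at $I_0$ is positive definite, and the components of $\nabla h$ are positive.

Along a trajectory of one oscillator with energy $E>0$, the function $y=z_i^2$ satisfies $\dot y^2=4y(2E-y^2)$. The shift $\theta_i\mapsto\theta_i+\frac12$ changes the signs of $z_i$ and $v_i$, and the least period of $z_i^2$ in $\theta_i$ is $\frac12$. By Lemma~\ref{fourier}, each non-zero even harmonic occurs in $z_i^2$, whereas $v_i$ has only odd harmonics. Therefore $\hat f_j(I)\ne0$ whenever $j=(j_1,j_2,0,\ldots,0)$ with non-zero even $j_1$ and $j_2$. If $\omega=\nabla h(I)$ is rational and $T\omega\in\Z^m$ with $T>0$, then $j=2T(\omega_2,-\omega_1,0,\ldots,0)$ is such a vector, and it is orthogonal to $\omega$.

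Theorem~\ref{crit} shows that, for almost all small $\sigma$, the Hamiltonian $K_\sigma$ is not integrable on an open subset of $\R^{2m}$, and hence on $\R^{2m}$. By Fubini's theorem, there is $\kappa\ne0$ for which this holds for almost all $W$ in a neighbourhood of $W^0$. Let $\cU$ be the image of this neighbourhood under the linear isomorphism $W\mapsto P$. Since $\R^m{\times}\{P\}\subset\cO_P$, the points of $\gt q^*$ with a non-integrable orbit include almost all of $\R^m{\times}\cU$.
\end{proof}

\subsection{The case $k\ge3$}
Now one component of $P$ suffices. We take it close to a non-zero constant, and its deviation from this constant acts as a potential.

\begin{thm}\label{th-3}
Suppose that $k\ge3$, $m\ge2$, and $n\ge1$. Then the conclusions of Theorem~\ref{th-2} hold for $J^k(\R^m,\R^n)$.
\end{thm}
\begin{proof}
Write $H(\gamma)=\frac12\beta(\gamma,\gamma)$ with a symmetric bilinear form $\beta$. Set $p^0=(-a_1,0,\ldots,0)$ and $\gamma_0=(p^0,e_1)\in\R^m{\oplus}\R^n$. By Eq.~\eqref{nf},
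\begin{equation}\label{beta}
\beta(\gamma_0,(v,y))=y_1 \ \ \text{ for all } v\in\R^m,\ y\in\R^n .
\end{equation}
Put $U(s)=\frac12s^2-\frac13s^3$ and $W^0(z)=\big(\sum_{i=1}^mU(z_i)\big)e_1$. For $W\in\cP$ near $W^0$ and $\kappa\ne0$, the map $P(x)=e_1+\kappa^2W(\kappa x)$ is regular. On $\cO_P$, we use the canonical coordinates $z=\kappa x$, $v=(p-p^0)/\kappa$. Then
$$
\varphi_P(x,p)=\gamma_0+\kappa\,(v,\kappa W_{z,\kappa}).
$$
In view of Eq.~\eqref{beta}, the restriction of $H$ to $\cO_P$ is equal to $H(\gamma_0)+\kappa^2K_\sigma$, where
$$
K_\sigma(z,v)=H(v,\kappa W_{z,\kappa})+\beta(\gamma_0,(0,W_{z,\kappa})), \qquad \sigma=(\kappa,W-W^0).
$$
This is again a polynomial in $(\sigma,z,v)$. For $\kappa=0$, it reduces to $\frac12|v|^2+W_1(z)$. Taking the derivative in the direction $(0,z_1z_2e_1)$, we get
$$
K_0=\sum_{i=1}^m\Big(\frac12v_i^2+U(z_i)\Big), \qquad f=z_1z_2 .
$$

The oscillator $\frac12v^2+U(s)$ has an annulus of periodic trajectories with energies $0<E<\frac16$. In analytic action-angle coordinates on this annulus, its Hamiltonian is a function $h_1$ of the action, and $1/h_1'$ is the period. The period tends to infinity as $E\to\frac16$. Hence $h_1''(I_*)\ne0$ for some $I_*$. We have $K_0=h(I)=\sum h_1(I_i)$, and the Hessian of $h$ at $I_0=(I_*,\ldots,I_*)$ is a non-zero scalar matrix.

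For $0<E<\frac16$, the cubic $2E-2U$ has three distinct real roots. By Lemma~\ref{fourier}, every non-zero harmonic in $\theta_i$ occurs in $z_i$. Thus $\hat f_j(I)\ne0$ for all $j=(j_1,j_2,0,\ldots,0)$ with $j_1j_2\ne0$. If $\omega=\nabla h(I)$ is rational and $T\omega\in\Z^m$ with $T>0$, then $j=T(\omega_2,-\omega_1,0,\ldots,0)$ is of this kind and is orthogonal to $\omega$.

Both conditions of Theorem~\ref{crit} are satisfied. For a fixed $\kappa\ne0$, the map $W\mapsto P$ is an affine isomorphism of $\cP$, and we conclude as in the proof of Theorem~\ref{th-2}.
\end{proof}

\begin{rmk}
The two proofs use the positivity of $H$ only on $\Ann([\gt q,\gt q])$. The Hamiltonian of a left-invariant sub-Riemannian metric with a bracket-generating distribution has this property. Hence Theorems~\ref{th-2} and~\ref{th-3} hold for all such metrics, too. Non-commutative integrability is also excluded. Indeed, all continuous integrals are constant on the tori of Theorem~\ref{kam}, so any $m{+}1$ integrals of class $C^1$ on $\cO_P$ are dependent on a set of positive measure.
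\end{rmk}

\begin{rmk}
Some authors ask only that the integrals be independent on an open dense set, whose complement may have positive measure, see \cite[Section~1.2]{BJ}. Our argument does not exclude integrals of that kind.
\end{rmk}

In the remaining case, $k=2$ and $n<m$, we do not know a family of orbits to which Theorem~\ref{crit} applies for an arbitrary metric. We expect the same answer.

\begin{conj}
The group $J^2(\R^m,\R^n)$ with $1\le n<m$ has no integrable left-invariant metric.
\end{conj}

\end{document}
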